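# Smoothness of null infinity and obstruction-flat cross-sections in even dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the obstructions to a smooth null infinity for the vacuum Einstein equations in every even dimension $d\ge 6$, with no assumption on the geometry of the cross-sections. The radiative obstruction tensor is a polynomial in retarded time whose leading coefficient is the Fefferman–Graham obstruction tensor of the cross-section. A conformal class therefore occurs at null infinity if and only if it is obstruction-flat. The other coefficients form a conformally covariant triangular system, which is elliptic modulo supertranslations. Hence, for compact cross-sections, the terms of the metric that decay more slowly than radiation depend on finitely many parameters, up to a supertranslation. They are absent for round spheres and for all stable positive Einstein metrics, where smoothness alone implies the Bondi fall-off in the nonlinear theory. They can be present for $\mathbb S^5\times\mathbb S^5$.

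## 1 Introduction

In four dimensions, Penrose's notion of a smooth conformal boundary [1] encodes the decay rates of an isolated radiating system. In dimension $d=2m+2\ge6$ this is far less clear. Radiation enters the unphysical metric at order $\Omega^m$, and smoothness leaves room for terms of orders $\Omega,\dots,\Omega^{m-1}$, which we call *overleading*. The standard definitions of asymptotic flatness exclude them by assumption [2, 3]. Hollands and Thorne [4] start from a smooth completion with Einstein cross-sections, and remove these terms by means of a decay hypothesis near spatial infinity.

The general case has been analyzed by Mars and Sánchez-Pérez in [5] and [6, Chapter 6]. They identify the free data at null infinity $\mathscr I$ for arbitrary cross-sections. Their existence theorem [6, Theorem 6.30] states that the data are realized by a metric solving the field equations to infinite order, provided that a *radiative* and a *Coulombian* obstruction tensor vanish. These tensors are defined by a recursion, and in high dimension the theorem leaves open which data satisfy its hypothesis. For $d=6$ the authors relate the radiative obstruction $\mathcal O^{\mathscr I}$ to the Fefferman–Graham obstruction tensor $\mathcal O^{\mathscr{FG}}$ [7] of the cross-section. Supported by their study of the ambient metric [8], they conjecture that the relation persists in higher dimensions [6, Conjecture 6.33].

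The same obstructions appear in Bondi coordinates as logarithmic anomalies [9–11]. For linear fields on Minkowski spacetime, the overleading modes are known to be zero or pure gauge [12, 13]. For a scalar field, Bekaert and Oblak [14] showed that they lie in the kernels of GJMS operators. Part of what follows is a nonlinear and curved counterpart of these linear results.

The aim of this paper is to make the obstruction equations explicit in all even dimensions and to describe their solutions. Our first result establishes the conjectured relation and gives its exact form.

**Theorem 1.1** (informal version, see Theorems 4.2 and 4.3). *Along the generators of $\mathscr I$, the tensor $\mathcal O^{\mathscr I}$ is a polynomial of degree at most $m-1$, and*
$$\pounds_n^{(m-1)}\mathcal O^{\mathscr I}=\frac{m-1}{2^{m-2}(m-1)!}\,\mathcal O^{\mathscr{FG}} .$$
*It vanishes if and only if $\mathcal O^{\mathscr{FG}}=0$ and the overleading data solve $m-1$ conformally covariant equations on a single cross-section. A conformal class occurs at a smooth null infinity if and only if $\mathcal O^{\mathscr{FG}}=0$.*

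The overleading data are thus far from free.

**Theorem 1.2** (informal version, see Theorem 5.2). *On a compact Riemannian cross-section, and after a supertranslation, the overleading data lie in a finite-dimensional real algebraic set.*

When this set is a point we obtain a complete list of the possible expansions (Theorem 5.3). This covers the case of main physical interest.

**Theorem 1.3** (informal version, see Corollary 5.5). *If a smooth and complete null infinity has conformally round cross-sections, or more generally stable positive Einstein ones, then the metric has the Bondi fall-off with respect to a distinguished finite-dimensional family of cross-sections. No hypothesis at spatial infinity is needed.*

As in [5, 6], existence always refers to metrics that are vacuum to infinite order at $\mathscr I$. We do not construct exact solutions from general data. The necessary conditions and the rigidity statements apply in particular to exact vacuum spacetimes.

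The paper is organized as follows. Section 2 fixes the gauge and the field equations. Section 3 sets up the recursion and treats the Coulombian obstruction. Section 4 computes the radiative obstruction, and Section 5 is devoted to compact cross-sections.

### Notation and conventions

All objects are smooth, and $r:=d-2=2m\ge4$. The signature is arbitrary until Section 5. Indices $A,B$ refer to a cross-section $(\Sigma,h)$, and $a,b$ take the values $u$ and $A$. Unless another metric is indicated, $\nabla$, $\Delta=\nabla^A\nabla_A$, $\operatorname{div}$, $\operatorname{tr}$ and the trace-free part $\operatorname{tf}$ refer to $h$. The Schouten tensor of $h$ is $L$, and $(p\circ q)_{AB}:=p_{C(A}q_{B)}{}^C$. We use the operators
$$\mathcal Kv:=2\operatorname{tf}\nabla_{(A}v_{B)},\qquad \mathcal Af:=\operatorname{tf}(\nabla\nabla f+fL),\qquad \mathcal A^*p=\operatorname{div}\operatorname{div}p+\langle L,p\rangle,$$
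the last one acting on trace-free symmetric tensors. If a tensor $T$ depends on $\Omega$, then $T_j$ is its $j$-th Taylor coefficient at $\Omega=0$.

## 2 Preliminaries

In this section we introduce the gauge, write down the field equations and define the radiative obstruction tensor.

Let $(\mathcal M,g)$ be a semi-Riemannian manifold and $\Omega$ a function with $d\Omega\ne0$ on $\mathscr I:=\{\Omega=0\}$. Put $n:=\operatorname{grad}_g\Omega$. The Ricci tensor of $\widetilde g:=\Omega^{-2}g$ is
$$\widetilde R=\operatorname{Ric}(g)+r\,\Omega^{-1}\operatorname{Hess}_g\Omega+\big(\Omega^{-1}\Box_g\Omega-(r+1)\Omega^{-2}|n|^2\big)g. \tag{2.1}$$

**Definition 2.1.** $(\mathcal M,g,\Omega)$ is *vacuum to order* $q\ge0$ if $\Omega^{-q}\widetilde R$ extends smoothly to $\mathscr I$. It is *asymptotically flat* if this holds for every $q$.

Already for $q=0$, equation (2.1) shows that $\mathscr I$ is null and that $\operatorname{Hess}_g\Omega$ is proportional to $g$ on $\mathscr I$. We assume that the generators of $\mathscr I$ are open intervals and that there is a *cut* $\Sigma$, namely a cross-section that each generator meets transversally exactly once. The following gauge is that of Newman and Unti [15], see also [4].

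**Lemma 2.2.** *Let $(\mathcal M,g,\Omega)$ be vacuum to order $0$, and let $h$ be any metric in the conformal class induced on $\Sigma$. Near $\mathscr I$ there is a unique rescaling $(g,\Omega)\mapsto(\varpi^2g,\varpi\Omega)$, $\varpi>0$, and there are unique coordinates $(u,\Omega,x)$ with $\Sigma=\{u=\Omega=0\}$ and $x|_\Sigma$ the identity, such that*
$$\begin{gathered}g=2\,du\,d\Omega-\Omega^2F\,du^2+\mu_{AB}(dx^A-U^Adu)(dx^B-U^Bdu),\\ \mu_0=h,\qquad \operatorname{tr}\mu_1=0,\qquad U=O(\Omega^2).\end{gathered}\tag{2.2}$$

*Proof.* On $\mathscr I$, a rescaling changes $\operatorname{Hess}_g\Omega$ into $\varpi(\operatorname{Hess}_g\Omega+n(\log\varpi)g)$. Hence there is a unique $\varpi|_{\mathscr I}$ that makes the Hessian vanish on $\mathscr I$ and induces $h$ on $\Sigma$. The induced metric is then invariant along $n$. Define $u$ and $x$ on $\mathscr I$ by $n(u)=1$ and $n(x^A)=0$. Extend $u$ by solving $|du|_g^2=0$, which is a non-characteristic problem, and keep $x$ constant along the geodesic field $\operatorname{grad}_gu$.

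Let $\sigma$ be the parameter of this field that vanishes on $\mathscr I$. Then $\Omega=\sigma+O(\sigma^3)$, so the solutions of $\partial_\sigma t=-\Omega^{-2}$ have the form $t=1/\sigma+\text{smooth}$. Take $1/t$ as the new $\Omega$. Now $\operatorname{grad}_gu=\partial_\Omega$, and the vanishing of the Hessian gives $g_{ub}=O(\Omega^2)$. The only freedom left is $t\mapsto t+c(u,x)$. It changes $\mu_1$ by $-2ch$, so it is fixed by $\operatorname{tr}\mu_1=0$. □

Every metric of the form (2.2) satisfies
$$n=\partial_u+O(\Omega^2),\qquad |n|^2=O(\Omega^2),\qquad \operatorname{Hess}_g\Omega=O(\Omega),\tag{2.3}$$
and hence is vacuum to order $0$. We put $D:=\Omega\partial_\Omega$ and
$$\chi:=\tfrac12D\mu,\qquad \tau:=\operatorname{tr}_\mu\chi,\qquad \omega_A:=\tfrac12\mu_{AB}\partial_\Omega U^B,\qquad y:=-\tfrac1{2\Omega}(\partial_u+\pounds_U)\mu+\tfrac F2(\mu-\chi).$$
Note that $\omega_0=0$, and that $U$ is recovered from $\mu$ and $\omega$.

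**Lemma 2.3.** *One has $\widetilde R_{\Omega\Omega}=-\Omega^{-2}\mathsf E$, $\widetilde R_{\Omega A}=-\Omega^{-1}\mathsf V_A$ and $\widetilde R_{AB}=\mathsf T_{AB}$, where*
$$\mathsf E=(D-1)\tau+|\chi|^2,\tag{2.4}$$
$$\mathsf V=(D-r+\tau)\omega+d\tau-\operatorname{div}_\mu\chi,\tag{2.5}$$
$$\mathsf T=\operatorname{Ric}(\mu)+(2D+2-r+\tau)y-(\operatorname{tr}_\mu y)(\mu-\chi)-4\,\chi\circ y+\pounds_{\omega^\sharp}\mu-2\,\omega\otimes\omega .\tag{2.6}$$
*Here indices are raised with $\mu$, and $d$ is the differential along $\Sigma$. Moreover,*
$$\operatorname{tr}_\mu\mathsf T=\operatorname{Scal}(\mu)+2(D+1-r+\tau)\operatorname{tr}_\mu y+2\operatorname{div}_\mu\omega-2|\omega|^2.\tag{2.7}$$

*Proof.* Let $t=1/\Omega$. The hypersurfaces $u=\text{const}$ are null for $\widetilde g$, with affine generator $\partial_t$ and null rigging $-\partial_u-U+\frac F2\partial_t$. Their sections $t=\text{const}$ have metric $\gamma=t^2\mu$, second fundamental forms $K=t(\mu-\chi)$ and $Y=ty$, and torsion one-form $\omega$. The constraint identities of a null hypersurface [6, (2.98), (2.152), (2.154)] read, with indices raised by $\gamma$,
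$$\widetilde R_{tt}=-\partial_t\operatorname{tr}_\gamma K-|K|^2,\qquad \widetilde R_{tA}=\big(-(\partial_t+\operatorname{tr}_\gamma K)\omega-d\operatorname{tr}_\gamma K+\operatorname{div}_\gamma K\big)_A,$$
$$\widetilde R_{AB}=\big(\operatorname{Ric}(\gamma)-2\partial_tY-(\operatorname{tr}_\gamma K)Y-(\operatorname{tr}_\gamma Y)K+4K\circ Y+\pounds_{\omega^\sharp}\gamma-2\omega\otimes\omega\big)_{AB}.$$
Substituting $\partial_t=-\Omega D$ gives (2.4)–(2.6). For (2.7) use $\operatorname{tr}_\mu Dy=D\operatorname{tr}_\mu y+2\langle\chi,y\rangle$. □

We call $\widetilde R_{\Omega\Omega}$, $\widetilde R_{\Omega A}$ and $\widetilde R_{AB}$ the *main components*. The others are controlled by the contracted Bianchi identity. If $\widetilde R=\Omega^qS$ with $S$ smooth, this identity takes the form
$$(q-r)S(n,\cdot)-\tfrac q2(\operatorname{tr}_gS)\,d\Omega+\Omega\big(\operatorname{div}_gS-\tfrac12d\operatorname{tr}_gS\big)=0 .\tag{2.8}$$
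On $\mathscr I$ it reduces to
$$(q-r)S_{ub}=0,\qquad 2rS_{u\Omega}+q\,h^{AB}S_{AB}=0.\tag{2.9}$$

**Lemma 2.4.** *Suppose that the main components of a metric (2.2) are $O(\Omega^p)$, and that either $p\le r$ or $\widetilde R=O(\Omega^{r+1})$. Then $\widetilde R=O(\Omega^p)$.*

*Proof.* If $\widetilde R=\Omega^qS$ with $q<p$ and $q\ne r$, then $S$ vanishes on $\mathscr I$ by (2.9). The claim follows by induction on $q$. □

**Definition 2.5.** Let $(\mathcal M,g,\Omega)$ be vacuum to order $m-1$. The *radiative obstruction tensor* $\mathcal O^{\mathscr I}$ is the trace-free part of the pullback of $\Omega^{1-m}\widetilde R$ to $\mathscr I$.

By (2.9) this pullback is annihilated by $n$, so the definition does not involve a choice of cut. Under a rescaling, $\mathcal O^{\mathscr I}$ is multiplied by $\varpi^{1-m}$. The trace-free part of $\Omega\widetilde R$ is a constant multiple of that of $\operatorname{Hess}_g\Omega+\Omega\operatorname{Sch}_g$. Thus $\mathcal O^{\mathscr I}$ is, up to normalization, the remainder of the conformal field equations that defines the radiative obstruction in [5, 6].

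## 3 The transverse expansion and the Coulombian obstruction

In this section we solve the equations order by order. The scheme is the familiar Bondi hierarchy, and Proposition 3.5 is the counterpart in our gauge of the existence and uniqueness theorems of [5, 6]. We give the proof because the algebraic form of the obstructions is needed later. From now on $\mathscr I$ is an open subset of $\mathbb R\times\Sigma$ whose fibres over $\Sigma$ are intervals containing $u=0$.

Expanding in powers of $\Omega$,
$$\mathsf E_j=\tfrac{j(j-1)}2\operatorname{tr}\mu_j+\{\mu_{<j}\},\tag{3.1}$$
$$\mathsf V_j=(j-r)\omega_j+\tfrac j2(d\operatorname{tr}\mu_j-\operatorname{div}\mu_j)+\{\mu_{<j},\omega_{<j}\},\tag{3.2}$$
$$\mathsf T_j=(2j+2-r)y_j-(\operatorname{tr}y_j)h+\{\mu_{\le j},\omega_{\le j},y_{<j}\},\tag{3.3}$$
$$y_j=-\tfrac12\partial_u\mu_{j+1}+\tfrac12F_jh+\{\mu_{\le j},\omega_{\le j},F_{<j}\}.\tag{3.4}$$
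The braces stand for polynomials in the listed coefficients and their derivatives along $\Sigma$. The coefficients $\mathsf E_0$, $\mathsf E_1$ and $\mathsf V_0$ vanish identically, and $\mathsf T_0=0$ is equivalent to $y_0=L$.

Suppose that $\mu_{\le j}$, $\omega_{<j}$, $y_{<j}$ and $F_{<j}$ are known. Step $j$ of the recursion is as follows.

1. The equation $\mathsf V_j=0$ fixes $\omega_j$, unless $j=r$.
2. The equation $\mathsf T_j=0$ fixes $\operatorname{tf}y_j$ unless $j=m-1$, and $\operatorname{tr}y_j$ unless $j=r-1$.
3. The equation $\mathsf E_{j+1}=0$ fixes $\operatorname{tr}\mu_{j+1}$. For $j=0$ we use the gauge condition instead.
4. The trace of (3.4) fixes $F_j$. Its trace-free part fixes $\operatorname{tf}\mu_{j+1}$, given its value at $u=0$.

At the three exceptional steps we may prescribe $\partial_u\operatorname{tf}\mu_m$, $F_{r-1}$ and $\omega_r$ arbitrarily on $\mathscr I$. By Borel's lemma the resulting series is the Taylor series of a metric (2.2). All the coefficients of $\mathsf E$, $\mathsf V$ and $\mathsf T$ vanish for this metric, except possibly
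$$\mathcal O^{\mathscr I}=\operatorname{tf}\mathsf T_{m-1},\qquad \mathcal C_0:=\operatorname{tr}\mathsf T_{r-1},\qquad \mathcal C_1:=\mathsf V_r .$$
By Lemma 2.4 the metric is vacuum to order $m-1$. Conversely, every metric (2.2) that is vacuum to order $m-1$ obeys the part of the recursion that determines $\mathcal O^{\mathscr I}$. The function $\mathcal C_0$ and the one-form $\mathcal C_1$ make up the Coulombian obstruction (cf. [11]). We consider them only when $\mathcal O^{\mathscr I}=0$.

**Definition 3.1.** The *data* of a metric (2.2) are
$$\mathcal Y^{(k)}:=\operatorname{tf}\mu_k|_\Sigma\quad(k\ge1),\qquad N:=\partial_u\operatorname{tf}\mu_m,\qquad \mathfrak m:=F_{r-1}|_\Sigma,\qquad\boldsymbol\beta:=\omega_r|_\Sigma .$$
The tensors $\mathcal Y^{(1)},\dots,\mathcal Y^{(m-1)}$ are the *overleading data*, and $N$ is the *news*.

We now keep track of weights. A tensor on $\Sigma$ is *of type* $(w,s)$ if it is a universal linear combination of contractions of products of $h$, $h^{-1}$ and covariant derivatives of $\operatorname{Riem}(h)$ and of the $\mathcal Y^{(i)}$, such that in each term

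- the labels $i$ add up to $w$, and
- there are $s$ derivatives, each curvature factor counting as two.

Let $\mathfrak N^s_j$ be the space of polynomials $\sum_{l=0}^ju^lT^{[l]}$ with $T^{[l]}$ of type $(j-l,s+2l)$. This grading reflects the scaling $(u,\Omega)\mapsto(cu,\Omega/c)$, which also underlies the self-similar limits of [16].

**Lemma 3.2.** *One has $\mathcal O^{\mathscr I}\in\mathfrak N^2_{m-1}$. If $\mathcal O^{\mathscr I}=0$, then $\mathcal C_0|_\Sigma$ and $\mathcal C_1|_\Sigma$ are of types $(r-1,2)$ and $(r,1)$, and*
$$\mathcal C_0|_\Sigma=-(r-2)\mathcal A^*\mathcal Y^{(r-1)}+\cdots,\qquad \mathcal C_1|_\Sigma=-m\operatorname{div}\mathcal Y^{(r)}+\cdots,\tag{3.5}$$
*where the dots are at least quadratic in the $\mathcal Y^{(i)}$ with smaller labels.*

*Proof.* Directly from the definition,
$$\mathfrak N^s_i\cdot\mathfrak N^{s'}_j\subset\mathfrak N^{s+s'}_{i+j},\qquad \nabla\mathfrak N^s_j\subset\mathfrak N^{s+1}_j,\qquad\partial_u\mathfrak N^0_{j+1}\subset\mathfrak N^2_j,\qquad\textstyle\int_0^u\mathfrak N^2_j\subset\mathfrak N^0_{j+1},$$
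and $\mathcal Y^{(j)}\in\mathfrak N_j^0$. Suppose that the coefficients found so far satisfy
$$\mu_i\in\mathfrak N^0_i,\qquad\omega_i\in\mathfrak N^1_i,\qquad y_i,F_i\in\mathfrak N^2_i.$$
At the corresponding orders, $(\mu^{-1})_i\in\mathfrak N^0_i$, $U_{i+1}\in\mathfrak N^1_i$ and $\operatorname{Ric}(\mu)_i\in\mathfrak N^2_i$. The braces in (3.1)–(3.4) therefore lie in $\mathfrak N^0_j$, $\mathfrak N^1_j$, $\mathfrak N^2_j$ and $\mathfrak N^2_j$, respectively. So the assumption is preserved by the steps $j\le m-2$ and by item 1 of step $m-1$. Since $\mathcal O^{\mathscr I}$ is the trace-free part of the brace in $\mathsf T_{m-1}$, the first claim follows.

At $u=0$, equations (3.1) and (3.2) show that $\mu_j$ is of type $(j,0)$ for all $j$, and that $\omega_j$ is of type $(j,1)$ for $j<r$. This gives the claim for $\mathcal C_1$.

If $\mathcal O^{\mathscr I}=0$, then $\mathsf T=O(\Omega^{r-1})$. Equation (2.7) then determines $(\operatorname{tr}_\mu y)_j$ for $j<r-1$, and shows that it is of type $(j,2)$. Its coefficient of order $r-1$ is $\mathcal C_0$. The tensor $p=\mathcal Y^{(r-1)}$ enters this coefficient in two places: through $\operatorname{Scal}(\mu)$, as $\operatorname{div}\operatorname{div}p-(r-2)\langle L,p\rangle$, and through $\omega_{r-1}=-\frac{r-1}2\operatorname{div}p+\cdots$. Adding the two contributions gives (3.5). □

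**Lemma 3.3.** *If $\mathcal O^{\mathscr I}=0$, then $\partial_u\mathcal C_0=0$ and $\partial_u\mathcal C_1=\frac1{2r}d\mathcal C_0$.*

*Proof.* By Lemma 2.4, $S:=\Omega^{1-r}\widetilde R$ is smooth. By Lemma 2.3 and (2.9), on $\mathscr I$ we have
$$S_{\Omega A}=-(\mathcal C_1)_A,\qquad S_{AB}=\tfrac1r\mathcal C_0h_{AB},\qquad S_{ub}=0,\qquad S_{u\Omega}=-\tfrac{r-1}{2r}\mathcal C_0,\qquad\operatorname{tr}_gS=\tfrac1r\mathcal C_0 .$$
The coefficient of $\Omega$ in the $b$-component of (2.8) gives $-\partial_\Omega S_{ub}+(\operatorname{div}_gS)_b-\frac12\partial_b\operatorname{tr}_gS=0$. Since $g=2\,du\,d\Omega+h+\Omega\mu_1+O(\Omega^2)$, on $\mathscr I$
$$(\operatorname{div}_gS)_u=\partial_\Omega S_{uu}+\partial_uS_{u\Omega},\qquad(\operatorname{div}_gS)_A=\partial_\Omega S_{uA}+\partial_uS_{\Omega A}+\nabla^BS_{AB}.$$
The transverse derivatives cancel, and the remaining terms are the two stated equations. □

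**Lemma 3.4.** *Consider two metrics produced by the recursion from the same $h$, $\mathcal Y^{(k)}$ and $N$, whose coefficients $F_{r-1}$ and $\omega_r$ differ by $\phi$ and $w$. Then their Ricci tensors differ by*
$$\delta\widetilde R_{uu}=\tfrac r2\Omega^r\partial_u\phi+O(\Omega^{r+1}),\qquad\delta\widetilde R_{uA}=\Omega^r\big(\partial_uw_A-\tfrac12\partial_A\phi\big)+O(\Omega^{r+1}).$$

*Proof.* The coefficients $\mu_{\le r}$ of the two metrics agree. Thus $\delta g=\Omega^{r+1}e$, with $e_{uu}=-\phi$ and $e_{uA}=-\frac2{r+1}w_A$ on $\mathscr I$. Terms quadratic in $\delta g$ contribute $O(\Omega^{2r})$ to (2.1). Using (2.3), the linear terms are, modulo $O(\Omega^{r+1})$,
$$\delta\operatorname{Ric}(g)_{ab}=(r+1)\Omega^r\big(n^\gamma\nabla^g_{(a}e_{b)\gamma}-\nabla^g_ne_{ab}\big),\qquad \Omega^{-1}\delta(\operatorname{Hess}_g\Omega)_{ab}=-\Omega^r\big(n^\gamma\nabla^g_{(a}e_{b)\gamma}-\tfrac12\nabla^g_ne_{ab}\big).$$
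The scalar in front of $g$ in (2.1) is smooth and varies by $O(\Omega^{r-1})$. Since $g_{ub}=O(\Omega^2)$, that term does not contribute to the $(u,b)$ components at order $\Omega^r$. Finally, $\partial_u$ is parallel along $\mathscr I$, so
$$\delta\widetilde R_{ub}=\Omega^r\big(-\tfrac{r+1}2\partial_ue_{ub}+\tfrac12\partial_be_{uu}\big)+O(\Omega^{r+1}),$$
which is the claim. □

**Proposition 3.5.** *A set of data is realized by an asymptotically flat metric (2.2) if and only if $\mathcal O^{\mathscr I}=0$ on $\mathscr I$ and $\mathcal C_0$, $\mathcal C_1$ vanish on $\Sigma$. The data determine the Taylor series of the metric.*

*Proof.* Necessity is clear, and uniqueness follows from the recursion and Lemma 3.4.

For existence, run the recursion with $F_{r-1}=\mathfrak m$ and $\omega_r=\boldsymbol\beta$ for all $u$. By Lemma 3.3 the main components vanish to infinite order, so $\widetilde R=\Omega^rS$ by Lemma 2.4. On $\mathscr I$, solve
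$$\tfrac r2\partial_u\phi=-S_{uu},\qquad\partial_uw_A=\tfrac12\partial_A\phi-S_{uA},\qquad\phi|_\Sigma=0,\quad w|_\Sigma=0,$$
and run the recursion again with $F_{r-1}=\mathfrak m+\phi$ and $\omega_r=\boldsymbol\beta+w$. By Lemmas 3.2 and 3.3 the main components still vanish to infinite order. Lemma 3.4 and (2.9) now give $\widetilde R=O(\Omega^{r+1})$, and Lemma 2.4 completes the proof. □

## 4 The radiative obstruction tensor

In this section we identify the coefficients of the polynomial $\mathcal O^{\mathscr I}$. We begin with the linearization at a Ricci-flat cone.

Let $\operatorname{Ric}(h)=(r-1)\lambda h$. Then $\mu=h$, $U=0$, $F=\lambda$ solves (2.4)–(2.6) with $y=\frac\lambda2h$, and its overleading data vanish. Let $\Delta_E:=\Delta_L-2(r-1)\lambda$, where $\Delta_L=-\Delta+\text{curvature terms}$ is the Lichnerowicz Laplacian. On trace-free tensors define
$$\mathcal B_j:=\Delta_E+\lambda\,j(r-1-j)+\frac{r}{(j+1)(r-j)}\,\mathcal K\operatorname{div}.\tag{4.1}$$

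**Lemma 4.1.** *Consider a variation of the cone with $\delta\mu=\sum_{j\ge1}p_j\Omega^j$ that satisfies the linearizations of $\mathsf E=O(\Omega^{m+1})$ and $\mathsf V=O(\Omega^m)$. Then $p_j$ is trace-free for $j\le m$, and for $j\le m-1$*
$$2\operatorname{tf}\delta\mathsf T_j=(r-2j-2)\,\partial_up_{j+1}+\mathcal B_jp_j .\tag{4.2}$$

*Proof.* The traces vanish by (3.1) and the gauge condition. Equation (3.2) gives
$$w_j:=\delta\omega_j=-\frac j{2(r-j)}\operatorname{div}p_j,\qquad \delta U_{j+1}=\frac2{j+1}w_j^\sharp .$$
From the definition of $y$,
$$\operatorname{tf}\delta y_j=-\tfrac12\partial_up_{j+1}-\tfrac1{j+1}\mathcal Kw_j+\tfrac{\lambda(2-j)}4p_j .$$
The trace-free part of the variation of $\operatorname{Ric}(\mu)_j$ is $\frac12\Delta_Lp_j+\frac12\mathcal K\operatorname{div}p_j$. Hence (2.6) gives
$$\operatorname{tf}\delta\mathsf T_j=\tfrac12\Delta_Lp_j+\tfrac12\mathcal K\operatorname{div}p_j+(2j+2-r)\operatorname{tf}\delta y_j-\tfrac{\lambda r(2-j)}4p_j-\lambda jp_j+\mathcal Kw_j .$$
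Insert $\operatorname{tf}\delta y_j$ and $\Delta_L=\Delta_E+2(r-1)\lambda$. The multiples of $\lambda p_j$ add up to $\frac12j(r-1-j)$, and those of $\mathcal Kw_j$ to $\frac{r-1-j}{j+1}$. Equation (4.2) follows from $1-\frac{j(r-1-j)}{(j+1)(r-j)}=\frac r{(j+1)(r-j)}$. □

Given a non-null covector $\zeta$, the trace-free symmetric tensors split into three orthogonal subspaces:

- the tensors annihilated by $\zeta$;
- the tensors $\zeta\otimes_sv$ with $v\perp\zeta$;
- the multiples of $\operatorname{tf}(\zeta\otimes\zeta)$.

We call them the tensor, vector and scalar parts.

**Theorem 4.2.** *Let $(\mathcal M,g,\Omega)$ have dimension $2m+2\ge6$ and be vacuum to order $m-1$. In the gauge (2.2),*
$$\mathcal O^{\mathscr I}=\sum_{k=0}^{m-1}\frac{(-u)^{m-1-k}}{2^{m-k}\,((m-1-k)!)^2}\;\mathcal E_k ,\tag{4.3}$$
*where the $\mathcal E_k$ are tensors on $\Sigma$ of type $(k,r-2k)$ with the following properties.*

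1. $\mathcal E_0=(-1)^{m-1}\,2(r-2)\,\mathcal O^{\mathscr{FG}}$.
2. *For $k\ge1$, $\mathcal E_k=\mathcal P_k\mathcal Y^{(k)}+\mathcal N_k(\mathcal Y^{(1)},\dots,\mathcal Y^{(k-1)})$. Here $\mathcal N_k$ is at least quadratic, $\mathcal N_1=0$, and $\mathcal P_k$ is a linear differential operator of order $r-2k$ determined by $h$.*
3. *If $h$ is Einstein, then $\mathcal P_k=\mathcal B_{m-1}\cdots\mathcal B_{k+1}\mathcal B_k$.*
4. *For every $h$, the principal symbol of $\mathcal P_k$ acts on the tensor, vector and scalar parts as $|\zeta|^{r-2k}$ times*
$$1,\qquad\frac k{r-k},\qquad\frac{k(k-1)}{(r-k)(r-k-1)} .\tag{4.4}$$
5. *Under $h\mapsto\varpi^2h$ one has $\mathcal Y^{(k)}\mapsto\varpi^{2-k}\mathcal Y^{(k)}$ and $\mathcal E_k\mapsto\varpi^{k+2-r}\mathcal E_k$.*

*Proof.* Formula (4.3) and the types are the content of Lemma 3.2. A term of weight $k$ is either linear in $\mathcal Y^{(k)}$ or contains at least two factors with smaller labels. This proves item 2, the order being exact by item 4.

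The tensor $\mathcal E_0$ has weight zero, so it depends only on $h$ and can be computed on any example. By [7, Chapter 3] there is a family $h_\rho$ with $h_0=h$ such that the Ricci tensor of
$$2\rho\,dt^2+2t\,dt\,d\rho+t^2h_\rho$$
is annihilated by $\partial_t$, is independent of $t$, is $O(\rho^{m-1})$, and satisfies
$$\operatorname{tf}\operatorname{Ric}_{AB}=\frac{(-1)^{m-1}(r-2)}{2^{m-1}((m-1)!)^2}\,\rho^{m-1}\mathcal O^{\mathscr{FG}}_{AB}+O(\rho^m).$$
This is the normalization of [7], in which $\mathcal O^{\mathscr{FG}}$ is the Bach tensor for $r=4$. Following [8], put $t=1/\Omega$ and $\rho=-u\Omega$. The unphysical metric is
$$g_{\mathscr{FG}}=2\,du\,d\Omega+h_{-u\Omega}.\tag{4.5}$$
It is vacuum to order $m-1$, and its radiative obstruction is $\frac{(r-2)u^{m-1}}{2^{m-1}((m-1)!)^2}\mathcal O^{\mathscr{FG}}$. Passing to the gauge (2.2) only requires a shift $t\mapsto t+c(u,x)$, which changes neither $u$ nor $\mathcal O^{\mathscr I}$. Comparison with (4.3) gives item 1. Since $c(0,x)=0$, all the data $\mathcal Y^{(k)}$ of (4.5) vanish.

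For item 3, note that $\mathcal P_k$ is the derivative of $\mathcal E_k$ with respect to $\mathcal Y^{(k)}$ at zero data. By Lemma 4.1, the linearized recursion is
$$2(m-1-j)\,\partial_up_{j+1}=-\mathcal B_jp_j\qquad(j\le m-2).$$
If the only non-zero initial value is $p_k|_\Sigma=\mathcal Y^{(k)}$, then
$$p_{m-1}=\frac{(-u)^{m-1-k}}{2^{m-1-k}((m-1-k)!)^2}\,\mathcal B_{m-2}\cdots\mathcal B_k\mathcal Y^{(k)} .$$
The variation of $\mathcal O^{\mathscr I}$ is $\frac12\mathcal B_{m-1}p_{m-1}$, and item 3 follows.

Since $\mathcal E_k$ contains exactly $r-2k$ derivatives, the top-order part of $\mathcal P_k$ contains no curvature. It can therefore be computed for flat $h$. The symbol of $\mathcal K\operatorname{div}$ has eigenvalues $0$, $-|\zeta|^2$ and $-\frac{2(r-1)}r|\zeta|^2$ on the three parts. So that of $\mathcal B_j$ is $|\zeta|^2$ times
$$1,\qquad\frac{j(r-1-j)}{(j+1)(r-j)},\qquad\frac{(j-1)(r-2-j)}{(j+1)(r-j)} .$$
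The products over $k\le j\le m-1$ telescope to (4.4).

Finally, replace $h$ by $\varpi^2h$ in Lemma 2.2. On $\mathscr I$, the coordinate $u$ becomes $\varpi u$ and $\mathcal O^{\mathscr I}$ becomes $\varpi^{1-m}\mathcal O^{\mathscr I}$. The null hypersurface $u=0$ is unchanged. Its affine parameter $t$ becomes $\varpi^{-1}t$, with no shift because $\operatorname{tr}\mu_1=0$. Since $t^2\mu$ is invariant there, item 5 follows from (4.3). □

Differentiating (4.3) $m-1$ times gives the formula in Theorem 1.1. That formula holds in every conformal gauge with $\operatorname{Hess}_g\Omega=0$ on $\mathscr I$, in particular in the gauge $|\nabla\Omega|^2=0$ used in [5, 6].

We can now state the existence theorem with all its hypotheses on one cut.

**Theorem 4.3.** *Let $(\Sigma,h)$ be a semi-Riemannian manifold of dimension $2m\ge4$. A set of data is realized by an asymptotically flat metric if and only if, on $\Sigma$,*
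$$\mathcal O^{\mathscr{FG}}=0,\qquad\mathcal P_k\mathcal Y^{(k)}+\mathcal N_k=0\quad(1\le k\le m-1),\qquad\mathcal C_0=0,\qquad\mathcal C_1=0 .\tag{4.6}$$
*In particular, $[h]$ is the conformal class of a cut of an asymptotically flat manifold if and only if $\mathcal O^{\mathscr{FG}}=0$. In that case $N$, $\mathfrak m$ and $\boldsymbol\beta$ can be prescribed arbitrarily.*

*Proof.* The first claim follows from Proposition 3.5 and Theorem 4.2. The data $N$, $\mathfrak m$ and $\boldsymbol\beta$ do not appear in (4.6). All the equations except the first have positive weight, so they hold when every $\mathcal Y^{(k)}$ is zero. □

**Remark 4.4.** The first two conditions in (4.6) already hold when the manifold is vacuum to order $m$, because then $\mathcal O^{\mathscr I}=0$.

**Remark 4.5.** Matsumoto [17] constructed conformally covariant operators on trace-free symmetric tensors from the ambient Lichnerowicz Laplacian. His operator of order $r-2k$ has the same conformal weights as $\mathcal P_k$. On transverse trace-free (TT) tensors of an Einstein metric, item 3 reproduces his product formula. We do not need, and do not prove, that the two operators agree in general.

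## 5 Compact cross-sections

In this section $\Sigma$ is closed and connected, $h$ is Riemannian, and $\mathscr I=\mathbb R\times\Sigma$ is complete. Every cut is then a graph $u=f(x)$, and passing to it is a *supertranslation*.

### 5.1 Finite dimensionality

By (4.4), $\mathcal P_k$ is elliptic for $k\ge2$, while the symbol of $\mathcal P_1$ vanishes on the scalar part. The next lemma shows that this degeneracy is a gauge freedom.

**Lemma 5.1.** *Let $(\mathcal M,g,\Omega)$ be vacuum to order $m-1$. The first datum on the cut $u=f(x)$, relative to the same metric $h$, is*
$$\mathcal Y^{(1)}_f=\mathcal Y^{(1)}-2\mathcal Af.\tag{5.1}$$

*Proof.* From $y_0=L$ and (3.4) we get $\mu_1=\mathcal Y^{(1)}-2u\operatorname{tf}L$. By (2.2), the pullback of $\operatorname{Hess}_gu$ to $\mathscr I$ is $\frac12\mu_1$.

The new gauge has $u'=u-f(x)+O(\Omega)$ and a rescaling with $\varpi=1$ on $\mathscr I$. This rescaling changes the pullback of a Hessian by a pure trace. The term $O(\Omega)$ does not contribute, by (2.3). The pullback of $\operatorname{Hess}_gf$ is $\nabla\nabla f$. Hence $\mu_1'=\mu_1-2\operatorname{tf}\nabla\nabla f$, and evaluation at $u=f$ gives (5.1). □

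Insert $u=u'+f$ in (4.3) and compare the coefficients of $u'^{\,m-2}$. This yields the identity
$$\mathcal P_1\mathcal Af=(-1)^{m-1}f\,\mathcal O^{\mathscr{FG}}.$$
For $r=4$ an identity of this kind underlies the detour complex of [18].

We define
$$H_1:=\ker\mathcal P_1\cap\ker\mathcal A^*,\qquad H_k:=\ker\mathcal P_k\quad(2\le k\le m-1),\qquad H:=\bigoplus_{k=1}^{m-1}H_k .$$

**Theorem 5.2.** *Assume $\mathcal O^{\mathscr{FG}}=0$. Then:*

1. *Every $(\mathcal M,g,\Omega)$ that is vacuum to order $m$, with cuts in the class $[h]$, has a cut on which $\mathcal A^*\mathcal Y^{(1)}=0$. This cut is unique up to a supertranslation in the finite-dimensional space $\ker\mathcal A$.*
2. *The space $H$ is finite-dimensional.*
3. *The $L^2$-projection to $H$ maps the overleading data with $\mathcal A^*\mathcal Y^{(1)}=0$ and $\mathcal O^{\mathscr I}=0$ bijectively onto a real algebraic set $\mathcal V\subset H$ containing the origin.*

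*Proof.* The operator $\mathcal A$ has injective symbol. So its kernel is finite-dimensional, and the smooth trace-free tensors split as $\operatorname{im}\mathcal A\oplus\ker\mathcal A^*$ [19, Appendix]. Item 1 now follows from (5.1).

The symbol of $\mathcal A\mathcal A^*$ is non-negative, and positive on the scalar part. By (4.4), the operator $\mathcal P_1^*\mathcal P_1+(\mathcal A\mathcal A^*)^{m-1}$ is elliptic. Its kernel is $H_1$. Together with the ellipticity of $\mathcal P_k$ for $k\ge2$, this proves item 2.

For item 3 we use a Lyapunov–Schmidt reduction. For $k\ge2$, let $\Pi_k$ be the orthogonal projection onto the finite-dimensional space $\ker\mathcal P_k^*$. Let $G_k$ be the Green operator with values in $H_k^\perp$, so that $\mathcal P_kG_k=1-\Pi_k$. The equations $\mathcal A^*\mathcal Y^{(1)}=0$ and $\mathcal E_1=\dots=\mathcal E_{m-1}=0$ are equivalent to
$$\mathcal Y^{(1)}=z_1,\qquad\mathcal Y^{(k)}=z_k-G_k\mathcal N_k,\qquad\Pi_k\mathcal N_k=0\qquad(2\le k\le m-1),$$
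where $z_k\in H_k$ is the projection of $\mathcal Y^{(k)}$. Since $\mathcal N_k$ involves only smaller labels, the first two relations express every $\mathcal Y^{(k)}$ recursively as a polynomial in $z\in H$ with no constant term. The last relations are then finitely many polynomial equations for $z$, and they define $\mathcal V$. □

The Coulombian conditions also reduce to finitely many equations. By (3.5), they can be solved for $\mathcal Y^{(r-1)}$ and $\mathcal Y^{(r)}$ if and only if the dotted terms are orthogonal to $\ker\mathcal A$ and $\ker\mathcal K$, respectively.

We call $h$ *non-resonant* if $\mathcal O^{\mathscr{FG}}=0$ and $H=0$. In this case the expansions can be listed completely.

**Theorem 5.3.** *Let $h$ be non-resonant.*

1. *Every $(\mathcal M,g,\Omega)$ that is vacuum to order $m$, with cuts in the class $[h]$, has a cut on which all the overleading data vanish. Such cuts form an affine space modelled on $\ker\mathcal A$. Relative to any of them, $g$ agrees modulo $O(\Omega^m)$ with the completed ambient metric (4.5), both being written in the gauge (2.2).*
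2. *Relative to such a cut, the Taylor series of asymptotically flat metrics correspond bijectively to the collections $\big(N,\mathfrak m,\boldsymbol\beta,\{\mathcal Y^{(k)}\}_{k\ge m}\big)$ that satisfy*
$$\mathcal A^*\mathcal Y^{(r-1)}=0,\qquad\operatorname{div}\operatorname{tf}\big(\mathcal Y^{(r)}-\tfrac12\mathcal Y^{(m)}\circ\mathcal Y^{(m)}\big)=0 .\tag{5.2}$$

*Proof.* By Theorem 5.2, the overleading data vanish exactly on the cuts with $\mathcal A^*\mathcal Y^{(1)}=0$. The overleading data determine $\mu_{\le m-1}$, $U_{\le m}$ and $F_{\le m-2}$, and those of (4.5) are zero. This proves item 1.

By Theorem 4.3 and Proposition 3.5, it only remains to compute the Coulombian obstruction. A quadratic term now has weight at least $2m=r$, so (3.5) gives $\mathcal C_0|_\Sigma=-(r-2)\mathcal A^*\mathcal Y^{(r-1)}$.

To compute $\mathcal C_1$, put $u=0$ and $p=\mathcal Y^{(m)}$. Equation (2.4) gives $\tau=O(\Omega^r)$ and $(r-1)\tau_r=-\frac{m^2}4|p|^2$. Also $(\mu^{-1}\chi)_r=m(\mu_r-\frac12p\circ p)$, and
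$$(\operatorname{div}_\mu\chi)_A=\nabla_B\chi^B{}_A+\chi^B{}_A\,\partial_B\log\sqrt{\det\mu/\det h}-\tfrac12\chi^{BC}\nabla_A\mu_{BC},$$
with the indices of $\chi$ raised by $\mu$. The middle term is $O(\Omega^{r+m})$. Therefore
$$\mathcal C_1|_\Sigma=-m\operatorname{div}\operatorname{tf}\big(\mu_r-\tfrac12p\circ p\big)+\tfrac{r-1}r\,d\tau_r+\tfrac m8\,d|p|^2 .$$
The last two terms cancel, and (5.2) follows. □

### 5.2 Einstein cross-sections

Einstein metrics have $\mathcal O^{\mathscr{FG}}=0$ [7]. For them, resonance is a spectral condition.

**Proposition 5.4.** *Let $\operatorname{Ric}(h)=(r-1)\lambda h$ with $\lambda\ge0$. Then $H_k$ is spanned by the TT tensors $p$ such that $\Delta_Ep=-\lambda j(r-1-j)\,p$ for some $j$ with $k\le j\le m-1$.*

*Proof.* The trace-free symmetric tensors split orthogonally into TT tensors, tensors $\mathcal Kv$ with $\operatorname{div}v=0$, and tensors $\mathcal Af$. On an Einstein manifold $\Delta_L$ commutes with $\operatorname{div}$, $\mathcal K$ and $\mathcal A$ [20]. So there is an orthogonal basis of eigentensors adapted to this splitting, and we evaluate $\mathcal B_j$ on it.

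On TT tensors, $\mathcal B_j=\Delta_E+\lambda j(r-1-j)$.

Let $p=\mathcal Kv\neq0$, where $\operatorname{div}v=0$ and $v$ has eigenvalue $\nu+2(r-1)\lambda$ for the Hodge Laplacian. Then $\Delta_Ep=\nu p$ and $\operatorname{div}p=-\nu v$. Integration by parts gives $\nu>0$, and
$$\mathcal B_jp=\frac{j(r-1-j)}{(j+1)(r-j)}\big(\nu+\lambda(j+1)(r-j)\big)\,p .$$

Let $p=\mathcal Af\ne0$, where $-\Delta f=(\nu+r\lambda)f$. Then $\Delta_Ep=(\nu-(r-2)\lambda)p$ and $\operatorname{div}p=-\frac{r-1}r\nu\,df$. Again $\nu>0$, and
$$\mathcal B_jp=\frac{(j-1)(r-2-j)}{(j+1)(r-j)}\big(\nu+\lambda(j+1)(r-j)\big)\,p .$$

For $1\le j\le m-1$ the last two eigenvalues are positive, except for the scalar one at $j=1$. The corresponding tensors are excluded from $H_1$ by the condition $\mathcal A^*p=0$. The claim now follows from item 3 of Theorem 4.2. □

**Corollary 5.5.** *Let $(\mathcal M,g,\Omega)$ have dimension $2m+2\ge6$, be vacuum to order $m$, and have a complete $\mathscr I$ with closed cuts. Suppose that the conformal class of the cuts contains a Riemannian metric $h$ with $\operatorname{Ric}(h)=(r-1)\lambda h$, $\lambda\ge0$, and that none of the numbers*
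$$-\lambda\,j(r-1-j),\qquad1\le j\le m-1,$$
*is an eigenvalue of $\Delta_E$ on TT tensors. Then there is a cut, unique up to $\ker\mathcal A$, for which*
$$\mu=h+O(\Omega^m),\qquad U=O(\Omega^{m+1}),\qquad F=\lambda+O(\Omega^m).\tag{5.3}$$
*The spectral hypothesis holds if $\lambda>0$ and $\Delta_E>-(r-2)\lambda$ on TT tensors. In particular it holds for round spheres, for their quotients, and for all positive Einstein metrics that are stable, in the sense that $\Delta_E\ge0$ on TT tensors.*

*Proof.* By Proposition 5.4, $h$ is non-resonant, so there is a cut with vanishing overleading data. The recursion then reproduces the cone up to $\mu_{m-1}$, $U_m$ and $F_{m-2}$. The equations $\mathsf E_m=0$ and $\operatorname{tr}\mathsf T_{m-1}=0$ give $\operatorname{tr}\mu_m=0$ and $F_{m-1}=0$. For the last statement, note that $j(r-1-j)\ge r-2$, and that $\Delta_E=-\Delta+2\lambda$ on a space of constant curvature. □

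**Remark 5.6.** The rates (5.3) are those derived in [4, Lemma 8] from the hypothesis at spatial infinity. They are the starting point of the Bondi mass and mass-loss formulas of that paper. For the round sphere, $\ker\mathcal A$ is the $d$-dimensional space of translations. Thus, in even dimensions $d\ge6$, every smooth and complete vacuum null infinity with round cuts carries a canonical $d$-parameter family of cuts.

**Remark 5.7.** For $d\ge8$, the conditions $\mathcal O^{\mathscr{FG}}=0$ and $\mathcal O^{\mathscr I}|_\Sigma=0$ do not imply $\mathcal O^{\mathscr I}=0$. Indeed, on the round sphere take a TT tensor $\mathcal Y^{(1)}\ne0$. The operators $\mathcal P_k$ with $k\ge2$ are elliptic, self-adjoint and injective, so the equations $\mathcal E_k=0$ can be solved for $k\ge2$. Then $\mathcal O^{\mathscr I}$ is a non-zero multiple of $u^{m-2}\mathcal P_1\mathcal Y^{(1)}$.

We conclude with two examples showing that non-resonance cannot be dropped.

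**Example 5.8.** Let $\Sigma$ be a flat torus. By Proposition 5.4, every $H_k$ consists of the constant trace-free tensors. Take $F=0$, $U=0$ and $\mu=\psi(\Omega)^2\hat\mu(\Omega)$, where $\hat\mu$ is any family of constant metrics with $\hat\mu(0)=h$ and $\det\hat\mu=\det h$. Then $\widetilde g$ is a plane wave. It is exactly Ricci-flat if and only if $\mathsf E=0$, that is,
$$r\psi''+\tfrac14|\hat\mu'|^2_{\hat\mu}\,\psi=0 .$$
Solving with $\psi(0)=1$ and $\psi'(0)=0$ gives $\mathcal Y^{(k)}=\operatorname{tf}\hat\mu_k+\{\hat\mu_{<k}\}$, so the overleading data are arbitrary constant trace-free tensors. Hence $\mathcal V=H$, and each of its points is realized by an exact vacuum spacetime.

**Example 5.9.** Let $d=12$ and $\Sigma=\mathbb S^5\times\mathbb S^5$, with the Einstein metric $h=h_1+h_2$, so that $\lambda>0$. The tensor $p=h_1-h_2$ is parallel and trace-free. Thus $\Delta_Ep=-18\lambda p$ and $\mathcal B_3p=0$.

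Choose $\mathcal Y^{(3)}=p$ and all the other $\mathcal Y^{(k)}$ equal to zero. Only weights divisible by $3$ occur, so $\mathcal E_1$, $\mathcal E_2$, $\mathcal E_4$ and $\mathcal C_1|_\Sigma$ vanish. Moreover $\mathcal E_3=\mathcal B_4\mathcal B_3p=0$. The function $\mathcal C_0|_\Sigma$ is cubic in $p$, and it is constant by homogeneity. Exchanging the two factors is an isometry that sends $p$ to $-p$, so this constant is zero. By Theorem 4.3 the data are realized by an asymptotically flat metric.

For this metric $\mu_1=\mu_2=0$ and $\mu_3=p$ for all $u$. By (5.1) and Obata's theorem [21], the only cuts with $\mathcal Y^{(1)}=0$ are $u=\text{const}$. Therefore no cut has the Bondi fall-off (5.3), although $\mathscr I$ is smooth and its cuts are positive Einstein.

## References

[1] R. Penrose, Zero rest-mass fields including gravitation: asymptotic behaviour, *Proc. R. Soc. A* **284** (1965) 159.

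[2] S. Hollands and A. Ishibashi, Asymptotic flatness and Bondi energy in higher dimensional gravity, arXiv:gr-qc/0304054.

[3] K. Tanabe, S. Kinoshita and T. Shiromizu, Asymptotic flatness at null infinity in arbitrary dimensions, arXiv:1104.0303.

[4] S. Hollands and A. Thorne, Bondi mass cannot become negative in higher dimensions, arXiv:1307.1603.

[5] M. Mars and G. Sánchez-Pérez, Asymptotic expansion of the metric at null infinity, arXiv:2602.05061.

[6] G. Sánchez Pérez, *Abstract null hypersurfaces and characteristic initial value problems in General Relativity*, Ph.D. thesis, Universidad de Salamanca (2026), arXiv:2604.19668.

[7] C. Fefferman and C. R. Graham, *The Ambient Metric*, Annals of Mathematics Studies 178, Princeton University Press (2012).

[8] M. Mars and G. Sánchez-Pérez, Conformal characterization of the Fefferman–Graham ambient metric, arXiv:2510.21646.

[9] F. Capone, General null asymptotics and superrotation-compatible configuration spaces in $d\ge4$, arXiv:2108.01203.

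[10] F. Capone, P. Mitra, A. Poole and B. Tomova, Phase space renormalization and finite BMS charges in six dimensions, arXiv:2304.09330.

[11] L. Freidel and A. Riello, Renormalization of conformal infinity as a stretched horizon, arXiv:2402.03097.

[12] G. Satishchandran and R. M. Wald, The asymptotic behavior of massless fields and the memory effect, arXiv:1901.05942.

[13] A. Campoleoni, D. Francia and C. Heissenberg, On asymptotic symmetries in higher dimensions for any spin, arXiv:2011.04420.

[14] X. Bekaert and B. Oblak, Massless scalars and higher-spin BMS in any dimension, arXiv:2209.02253.

[15] E. T. Newman and T. W. J. Unti, Behavior of asymptotically flat empty spaces, *J. Math. Phys.* **3** (1962) 891.

[16] I. Rodnianski and Y. Shlapentokh-Rothman, The asymptotically self-similar regime for the Einstein vacuum equations, *Geom. Funct. Anal.* **28** (2018) 755.

[17] Y. Matsumoto, A GJMS construction for 2-tensors and the second variation of the total $Q$-curvature, arXiv:1202.3227.

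[18] A. R. Gover, P. Somberg and V. Souček, Yang–Mills detour complexes and conformal geometry, *Commun. Math. Phys.* **278** (2008) 307.

[19] A. L. Besse, *Einstein Manifolds*, Springer (1987).

[20] A. Lichnerowicz, Propagateurs et commutateurs en relativité générale, *Publ. Math. IHÉS* **10** (1961) 5.

[21] M. Obata, Certain conditions for a Riemannian manifold to be isometric with a sphere, *J. Math. Soc. Japan* **14** (1962) 333.
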